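# A short proof of the mean-field two-point bounds for spread-out percolation in dimensions $d>6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duminil-Copin and Panis proved sharp near-critical bounds, uniform in the range, on the full-space and half-space two-point functions of spread-out percolation in dimensions $d>6$. We give a much shorter proof. The main observation is that the Simon–Lieb kernel of a cube, averaged over the radius of the cube, has a Fourier gap that depends only on $d$. This turns summed bounds into pointwise bounds without gradient estimates, couplings or random walk Green function estimates.

## 1. Introduction

### 1.1 The theorems

Let $|x|$ be the sup norm on $\mathbb Z^d$, and put $\Lambda_r=\{x:|x|\le r\}$ and $\mathbb H=\{x:x_1\ge0\}$. Fix an integer $L\ge1$. Let $N=(2L+1)^d-1$, and let $J$ be the uniform distribution on $\Lambda_L\setminus\{0\}$.

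Each bond $xy$ with $1\le|x-y|\le L$ is open independently with probability $p=1-e^{-\beta/N}$. Put $\lambda=Np$ and $p_{xy}=\lambda J(y-x)$. Let $\beta_c$ be the critical point, and let $\beta_0$ be the value at which $\lambda=1$.

Let $G_S(a,b)$ be the probability that an open path in $S$ joins $a$ to $b$. It is zero unless $a,b\in S$. The two functions of interest are
$$G(x)=G_{\mathbb Z^d}(0,x),\qquad h(x)=G_{\mathbb H}(0,x).$$
Define the exit kernel, its mass, and the sharp length by
$$P_S(a,z)=\mathbf 1_{z\notin S}\sum_yG_S(a,y)p_{yz},\qquad \varphi(S)=\sum_zP_S(0,z),\qquad L_\beta=\inf\{k\ge1:\varphi(\Lambda_k)\le e^{-2}\}.$$
For a vector or a number $x$, write $\langle x\rangle=1\vee(|x|/L)$.

**Theorem 1.** *Let $d>6$. There are $C,L_0$, depending only on $d$, such that for all $L\ge L_0$, all $\beta\le\beta_c$ with $L_\beta\ge L$, and all $x\ne0$,*
$$G(x)\le CL^{-d}\langle x\rangle^{2-d}e^{-|x|/L_\beta},\qquad h(x)\le CL^{-d}\langle x_1\rangle^{1-d}e^{-|x_1|/L_\beta}.$$

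**Theorem 2.** *Let $d>6$. There are $c,L_0>0$, depending only on $d$, such that for all $L\ge L_0$, all $\beta\in[\beta_0,\beta_c]$ and all $0<|x|<L_\beta$,*
$$G(x)\ge cL^{-d}\langle x\rangle^{2-d},\qquad\text{and}\qquad h(x)\ge cL^{-d}\langle x\rangle^{1-d}\ \text{ if }x_1=|x|.$$

Theorem 1 is the main theorem of Duminil-Copin and Panis [DP, Theorem 1.1]. Theorem 2 is its companion [DP, Theorem 1.3], stated there for $|x|\le cL_\beta$. We prove Theorem 1 in Sections 2–4 and Theorem 2 in Section 5.

### 1.2 Previous work

Mean-field behaviour for this model was first proved by the lace expansion [HS]. That method also gives the asymptotics of $G$ at $\beta_c$, with a loss of $L^\epsilon$ in the uniform bound [HHS, LS]. Taking the critical estimate as input, half-space bounds were proved in [CH, PS1] and near-critical bounds in [CHS, HMS, PS2].

The random walk method of [DMPS] is simple and applies to many models, but it gives the exponent $d-2-\epsilon$ and treats the full space. The renormalisation method of [B] gives precise asymptotics from an initialisation hypothesis. To my knowledge, [DP] is the only previous proof of Theorems 1 and 2 as stated.

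### 1.3 What is new

The contribution is the proof. A *box* is a product of $d$ intervals of $\mathbb Z$, possibly infinite. Put
$$\Phi=\Phi(\beta)=\sup\{\varphi(B):B\text{ a box containing }0\}.$$
For $\beta_0\le\beta<\beta_c$ we prove
$$\Phi\le1+\tfrac1{2000d}\quad\Longrightarrow\quad\text{sharp pointwise bounds}\quad\Longrightarrow\quad\Phi\le1+CL^{-d},$$
and we conclude by continuity. The first implication (Lemma 5 and Proposition 6) is the new step. It uses only the BK inequality, so it involves no error diagram.

| In [DP] | Here |
|---|---|
| Gradient estimates by reflection, boundary decay and a coupling of random walks | One Fourier estimate (Lemma 5) |
| Bootstrap on two families of bounds, started from Green function and gambler's ruin estimates | Bootstrap on one number, started from $\Phi(\beta_0)\le1$ |
| A local modification argument to bound sums over hyperplanes | Sums over slabs, bounded by monotonicity |
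| For Theorem 1, two error diagrams, bounded both in sum and pointwise | One diagram, bounded in sum |
| For Theorem 2, a Harnack inequality by strong approximation with Brownian motion | Lemma 5 again |

Several ideas are borrowed.

- From [DP] I take the idea of bounding $\varphi$ by summing a reversed Simon–Lieb inequality, the layer decomposition of the error, and the outline of the lower bound.
- Inequality (2) is used in [DP], and is in the spirit of [HW].
- Inequality (3) combines the pivotal-bond reversal of Panis and Schapira [PS2, Theorem 1.2] with the tree-graph bound of [AN]. Summed uses of that reversal, like the one in Lemma 8, also appear in [PS2].
- The quantity $\varphi$ comes from [DT], and the continuity argument goes back to [S].

All of these steps are proved below. Apart from elementary facts, we use only two classical results.

- **The BK inequality** [BK]. The probability that several connections occur along bond-disjoint open paths is at most the product of their probabilities.
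- **Sharpness** [M, AB, DT]. If $\beta<\beta_c$, then $\chi:=\sum_xG(x)<\infty$.

**Conventions.** Constants $c,C>0$ depend only on $d$ and may change from line to line. We write $f(A)=\sum_{x\in A}f(x)$, and similarly $G_S(a,A)$. A function is *symmetric* if it is invariant under permutations and sign changes of the coordinates.

For an integer $r\ge0$, put $P_r=P_{\Lambda_r}(0,\cdot)$. This function is symmetric, has mass $\varphi(\Lambda_r)$, and is supported on $\{r<|z|\le r+L\}$. In particular $P_0=\lambda J$, so $\lambda\le\Phi$.

## 2. Three inequalities

**Lemma 3.** *Let $a\in S\subset D\subset\mathbb Z^d$ and $b\in\mathbb Z^d$. Then*
$$G_D(a,b)\le G_S(a,b)+\sum_zP_S(a,z)G_D(z,b),\tag{1}$$
$$G_S(a,b)\le\sum_{w\in S}h(a-w)h(b-w),\tag{2}$$
*and, with $t_+=t\vee0$,*
$$G_D(a,b)-G_S(a,b)\ge\sum_{z\in D\setminus S}\Big[P_S(a,z)G_D(z,b)-\sum_{u,v}G_S(a,u)P_S(u,z)G_D(u,v)G_D(z,v)G_D(v,b)\Big]_+.\tag{3}$$

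*Proof.* For the Simon–Lieb inequality (1), cut an open self-avoiding path at its first exit from $S$ and apply BK. For (2), cut it at a vertex $w$ with smallest first coordinate and apply BK.

For (3), all connections are in $D$ unless stated otherwise. For a bond $yz$ with $y\in S$ and $z\in D\setminus S$, let
$$\mathcal F_{yz}=\{a\leftrightarrow y\text{ in }S,\ \ z\leftrightarrow b,\ \ a\not\leftrightarrow z\}.$$
Let $\mathcal A_{yz}$ be the event that $yz$ is open and that $\mathcal F_{yz}$ occurs once $yz$ is closed. Then $\mathbb P(\mathcal A_{yz})\ge p\,\mathbb P(\mathcal F_{yz})$. On $\mathcal A_{yz}$, the vertices $a$ and $b$ are connected and every open path between them uses $yz$. In particular they are not connected in $S$.

The events $\mathcal A_{yz}$ are disjoint. Suppose that $\mathcal A_{yz}$ and $\mathcal A_{y'z'}$ both occur for two different bonds. An open self-avoiding path from $a$ to $b$ uses both, say $yz$ first. Replace its part up to $y'$ by an open path in $S$. The result avoids $yz$, a contradiction. Therefore
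$$G_D(a,b)-G_S(a,b)\ge\sum_{z\in D\setminus S}\ \sum_{y\in S}p_{yz}\mathbb P(\mathcal F_{yz}).$$

Condition on the cluster $K$ of $a$ and on its open bonds. The conditional probability of $\{z\leftrightarrow b,\ a\not\leftrightarrow z\}$ is $G_{D\setminus K}(z,b)$. By BK, this is at least $G_D(z,b)-\sum_{v\in K}G_D(z,v)G_D(v,b)$. Hence
$$\mathbb P(\mathcal F_{yz})\ge G_S(a,y)G_D(z,b)-\sum_v\mathbb P(a\leftrightarrow y\text{ in }S,\ a\leftrightarrow v)\,G_D(z,v)G_D(v,b).$$
On the event in the sum, follow an open path from $v$ until it first meets a chosen open self-avoiding path from $a$ to $y$ in $S$. By BK, the probability of this event is at most $\sum_uG_S(a,u)G_S(u,y)G_D(u,v)$.

Now multiply by $p_{yz}$ and sum over $y$. We may take the positive part because the left side is nonnegative. ∎

## 3. From $\Phi$ to pointwise bounds

In this section $d\ge3$, and we assume
$$L\ge8,\qquad\lambda\ge1,\qquad\Phi\le1+\varepsilon,\quad\text{where }\varepsilon=\frac1{2000d}.\tag{H}$$
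A *slab* is a set $\{x:t\le x_1<t+L\}$ with $t\in\mathbb Z$. For $j\ge0$, let $W_j$ be the slab with $t=jL$. Put
$$M(n)=\sup\{h(x):x\ne0,\ x_1\ge n\}.$$

**Lemma 4.** *Under* (H):

(a) $h(W)\le24$ *for every slab $W$.*

(b) $M(0)\le CL^{-d}$.

(c) $G_{\mathbb H}(a,W_j)\le C(1+\min(i,j))$ *for $a\in W_i$.*

(d) $P_S(a,z)\le48M(a_1-L)$ *if $S\subset\mathbb H$, $z\notin\mathbb H$ and $a_1\ge L$.*

*Proof.* (a) Let $S=\{x_1\ge-n\}$ with $n\ge0$, and let $0\le j\le L/2$. A vertex $y$ with $y_1=j-n$ has $(L-j)(2L+1)^{d-1}\ge N/6$ neighbours outside $S$. Also $G_S(0,y)\ge G_{y+\mathbb H}(y,0)=h(-y)$. Hence
$$2\ge\varphi(S)\ge\tfrac16\,h(\{n-L/2\le x_1\le n\}).$$
Two sets of this form cover $W\cap\mathbb H$.

(b) For $x\in\mathbb H\setminus\{0\}$, inequality (1) with $S=\{x\}$ gives $h(x)\le p\,h(x+\Lambda_L)\le72p\le144/N$.

(c) By (2), $G_{\mathbb H}(a,W_j)\le\sum_{w\in\mathbb H}h(a-w)h(W_j-w)$. Only $w\in W_0\cup\dots\cup W_{\min(i,j)}$ contribute. Apply (a) twice.

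(d) Every neighbour $y\in\mathbb H$ of $z$ lies in $W_0$. For such $y$, (2) and (a) give
$$G_{\mathbb H}(a,y)\le\sum_{w\in W_0}h(a-w)h(y-w)\le24M(a_1-L).$$
Multiply by $p_{yz}$, sum over $y$, and use $\lambda\le2$. ∎

To bound $P_r(z)$, we may assume by symmetry that $z_1<-r$. Translating by $re_1$ and applying (d), we obtain
$$\|P_r\|_\infty\le48M(m)\qquad\text{whenever }m\ge L\text{ and }r>2m.\tag{4}$$

The next lemma is the key step, and it does not involve percolation. Write $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$ for $k\in[-\pi,\pi]^d$.

**Lemma 5 (averaging over the radius).** *Let $m\ge L\ge8$ be integers. For each integer $r\in(2m,3m]$, let $\nu_r\ge0$ be symmetric, of mass at most $1$, and supported on $\{r<|z|\le r+L\}$. Put*
$$\kappa=J*\frac1m\sum_r\nu_r,\qquad\theta=1-\frac1{700d}.$$
*Then $\kappa$ is supported on $\Lambda_{5m}$, and for every integer $T\ge2$,*
$$\int_{|k|\ge10/m}|\hat\kappa(k)|^T\frac{dk}{(2\pi)^d}\le\theta^{T-2}\,\frac Lm\,\max_r\|\nu_r\|_\infty.\tag{5}$$

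*Proof.* The statement about the support is clear. Each $z$ lies in the support of at most $L$ of the $\nu_r$, so
$$\|\kappa\|_2^2\le\|\kappa\|_\infty\le\frac Lm\max_r\|\nu_r\|_\infty.$$
By Parseval's identity, it suffices to show that $|\hat\kappa(k)|\le\theta$ when $|k|\ge10/m$. By symmetry, assume that $t:=k_1=|k|$.

*Case $t\ge2/L$.* We have $|\sum_{j=-L}^Le^{ijt}|\le1/\sin(t/2)\le\pi/t\le\frac\pi4(2L+1)$. Therefore
$$|\hat\kappa(k)|\le|\hat J(k)|\le\frac{\frac\pi4(2L+1)^d+1}{(2L+1)^d-1}\le0.8.$$

*Case $10/m\le t<2/L$.* Call $r$ *good* if $tr\in(\frac14,\frac34]+\pi\mathbb Z$. The interval $(2mt,3mt]$ has length $mt\ge10$, so it contains at least $(mt-\frac12)/\pi-1\ge mt/5$ of these windows. Since $t\le\frac14$, each window contains at least $1/(4t)$ multiples of $t$. Thus at least $m/20$ of the $m$ radii are good.

Let $r$ be good. By symmetry, the points with $|z_1|=|z|$ carry at least a fraction $1/d$ of the mass of $\nu_r$. For such a point in the support, $tL<2$ gives $t|z_1|\in(\frac14,\frac{11}4]+\pi\mathbb Z$. Hence $|\cos(tz_1)|\le\cos\frac14\le1-\frac1{33}$. Invariance under sign changes now gives
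$$|\hat\nu_r(k)|=\Big|\sum_z\nu_r(z)\prod_{j=1}^d\cos(k_jz_j)\Big|\le\sum_z\nu_r(z)|\cos(tz_1)|\le1-\frac1{33d}.$$
Averaging over $r$ yields $|\hat\kappa(k)|\le1-1/(660d)\le\theta$. ∎

We now iterate the averaged Simon–Lieb inequality $T$ times. The resulting change of scale costs a power of $T$, while the Fourier gap gains a factor exponentially small in $T$.

**Proposition 6.** *Under* (H), *for all $x\ne0$,*
$$h(x)\le CL^{-d}\langle x_1\rangle^{1-d},\qquad G(x)\le CL^{-d}\langle x\rangle^{2-d}.\tag{6}$$

*Proof.* Apply (1) with $a=x$, $b=0$, $S=x+\Lambda_r$ and $D=\mathbb H$. This gives
$$h(x)\le(P_r*h)(x)\qquad\text{if }x_1>r.$$
Fix $m\ge L$, and define $\kappa$ as in Lemma 5 with $\nu_r=P_r/\Phi$. Use the last inequality first with $r=0$, and then averaged over $r\in(2m,3m]$. We get $h(x)\le\Phi^2(\kappa*h)(x)$ for $x_1>4m$.

Iterating $T\ge2$ times, we find for $x_1\ge5Tm$ that
$$h(x)\le\Phi^{2T}\,\|\kappa^{*T}\|_\infty\,h(x+\Lambda_{5Tm}).$$
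By Lemma 4(a), the last factor is at most $CTm/L$. Use Fourier inversion, with $|\hat\kappa|\le1$ on $\{|k|<10/m\}$ and (4)–(5) elsewhere, to get
$$\|\kappa^{*T}\|_\infty\le Cm^{-d}+C\theta^T\frac LmM(m).$$
Put $\alpha(m)=Lm^{d-1}M(m)$ and $\gamma=(1+\varepsilon)^2\theta<1$. We have shown that
$$\alpha(5Tm)\le CT^d4^T+CT^d\gamma^T\alpha(m),$$
with $C$ independent of $T$.

Fix $T=T(d)$ so that $CT^d\gamma^T\le\frac12$. By Lemma 4(b), $\alpha(L)\le C$. Hence $\alpha((5T)^jL)\le C$ for all $j\ge0$. Since $M$ is nonincreasing and $M(0)\le CL^{-d}$, the bound on $h$ follows.

For $G$, assume by symmetry that $x_1=|x|$. By (2) and Lemma 4(a),
$$G(x)\le\sum_{w\in\mathbb H}h(w)h(x+w)\le24\sum_{j\ge0}M(|x|+jL)\le CL^{-d}\langle x\rangle^{2-d}.\qquad∎$$

## 4. Proof of Theorem 1

From now on $d>6$. For a box $B\ni0$, define
$$\mathcal E(B)=\sum_{u,z}G_B(0,u)P_B(u,z)(G*G)(z-u).$$

**Proposition 7.** *There is $C_1=C_1(d)$ such that* (H) *implies $\mathcal E(B)\le C_1L^{-d}$ for every box $B\ni0$. If also $\beta<\beta_c$, then $\Phi\le1+C_1L^{-d}$.*

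*Proof.* Summing (6) gives $G(\Lambda_n)\le C(n/L)^2$ for $n\ge L$. We also have
$$(G*G)(x)\le CL^{-d}\langle x\rangle^{4-d}\qquad(x\ne0).\tag{7}$$
To see this, put $n=L\vee|x|$ and split $\sum_vG(v)G(x-v)$ at $|v|=2n$. One of $v$ and $x-v$ has norm at least $|x|/2$, so the inner part is at most $CL^{-d}\langle x\rangle^{2-d}G(\Lambda_{3n})$. The outer part is at most $CL^{-4}\sum_{|v|>2n}|v|^{4-2d}$. Both are bounded as in (7).

We may assume $B\ne\mathbb Z^d$. Then $B$ is an intersection of at most $2d$ half-spaces, each a copy of $\mathbb H$ with its own slabs $W_0,W_1,\dots$. For $u\in B$, let $j(u)$ be the smallest index of such a slab containing $u$. We use three facts:

- By Lemma 4(c), $\sum_{u:j(u)=j}G_B(0,u)\le C(j+1)$.
- By the definition of $\Phi$, $\sum_zP_B(u,z)=\varphi(B-u)\le2$.
- Every $z\notin B$ satisfies $|z-u|>j(u)L$.

Together with (7) and $d>6$, they give
$$\mathcal E(B)\le CL^{-d}\sum_{j\ge0}(j+1)^{5-d}\le C_1L^{-d}.$$

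If $\beta<\beta_c$, then $\chi<\infty$. Sum (3) over $b$, with $a=0$, $S=B$ and $D=\mathbb Z^d$. This gives $\chi\ge\chi\varphi(B)-\chi\mathcal E(B)$, so $\varphi(B)\le1+\mathcal E(B)$. ∎

### The continuity argument

Take $L\ge8$ so large that $C_1L^{-d}<\varepsilon$. We claim that
$$\Phi(\beta)\le1+C_1L^{-d}\qquad\text{for all }\beta\le\beta_c.\tag{8}$$

If $\lambda\le1$, a union bound over paths shows that $P_B(0,z)$ is at most the probability that the $J$-random walk first leaves $B$ at $z$. Hence $\Phi\le1$ on $[0,\beta_0]$. Similarly $\chi\le1/(1-\lambda)$ if $\lambda<1$, so $\beta_0\le\beta_c$.

Next, $\Phi$ is continuous on $[0,\beta_c)$. Couple all parameters by uniform labels on the bonds, and let $K$ be the cluster of $0$ at a fixed $\bar\beta<\beta_c$. For $\beta<\beta'\le\bar\beta$, with bond probabilities $p<p'$,
$$0\le\varphi_{\beta'}(B)-\varphi_\beta(B)\le N(p'-p)\,\mathbb E|K|+N\,\mathbb E\big[|K|\,\mathbf 1\{\text{a bond of }K\text{ has label in }(p,p']\}\big].$$
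The right side does not depend on $B$. Since $\mathbb E|K|<\infty$, dominated convergence shows that it tends to $0$ as $\beta'\downarrow\beta$ or $\beta\uparrow\beta'$.

By Proposition 7, $\Phi$ takes no value in $(1+C_1L^{-d},1+\varepsilon]$ on $[\beta_0,\beta_c)$. This proves (8) for $\beta<\beta_c$. Each $G_B(0,y)$ is a supremum of finite-volume probabilities, which are continuous in $\beta$. So $\Phi$ is lower semicontinuous, and (8) holds at $\beta_c$ too.

Thus (H) holds on $[\beta_0,\beta_c]$. By monotonicity, (6) holds for every $\beta\le\beta_c$.

### The exponential factor

Let $\ell=L_\beta\ge L$, and let $f$ be $G$ or $h$. For $f=G$, assume by symmetry that $x_1=|x|$. If $x_1\le\ell$, then (6) already gives the theorem. So assume $\ell<x_1$, and put $F(n)=\sup\{f(y):y_1\ge n\}$.

By (1), $f(y)\le\sum_zP_\ell(z)f(y+z)$ whenever $y_1>\ell$. The kernel $P_\ell$ is supported on $\Lambda_{2\ell}$ and has mass at most $e^{-2}$. At least half of that mass lies on $\{z_1\ge0\}$. Hence
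$$F(n)\le\tfrac12e^{-2}\big(F(n)+F(n-2\ell)\big)\qquad(n>\ell).$$
Since $2e^2-1>e^{5/2}$, this gives $F((2j+1)\ell)\le e^{-5j/2}F(\ell)$ for $j\ge0$. Therefore
$$f(x)\le Ce^{-5x_1/(4\ell)}F(\ell)\le C(\ell/x_1)^de^{-x_1/\ell}F(\ell).$$
Bound $F(\ell)$ by (6), and note that $\ell/x_1=\langle\ell\rangle/\langle x_1\rangle$. Theorem 1 follows. ∎

## 5. Proof of Theorem 2

Let $L$ be large and $\beta\in[\beta_0,\beta_c]$, so that (H) holds. We treat both functions at once. Let $(f,D,\rho(x),s)$ be either
$$(G,\ \mathbb Z^d,\ |x|,\ 2)\qquad\text{or}\qquad(h,\ \mathbb H,\ x_1,\ 1).$$
Put $\sigma_m=m^{-d}(m/L)^s$. By (6) and Lemma 4(a), for $m\ge L$,
$$\sup_{\rho(x)\ge m}f(x)\le C\sigma_m,\qquad f(\{\rho\le m\})\le C(m/L)^s.\tag{9}$$
By (6) we also have $\|J*G\|_\infty\le CL^{-d}$.

We first show that $f$ has enough mass, and then that this mass is evenly spread.

**Lemma 8.** *If $L\le n<L_\beta$, then $f(\Lambda_{3n})\ge c(n/L)^s$.*

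*Proof.* *Half-space.* Let $L\le r\le n$ and $W=\{-r\le y_1<L-r\}$. By symmetry, (2) and Lemma 4(a),
$$e^{-2}\le\varphi(\Lambda_r)\le2d\lambda\,G_{\Lambda_r}(0,W)\le C\sum_{w\in\Lambda_r\cap W}h(-w)=C\,h(\Lambda_r\cap\{x_1>r-L\}).$$
The sets on the right are disjoint for $r=L,2L,\dots$. Hence $h(\Lambda_n)\ge cn/L$.

*Full space.* Define
$$g(u)=P_{\mathbb H+e_1}(u,0)=\sum_{y:\,y_1\ge1}p_{0y}G_{\mathbb H+e_1}(y,u),$$
$$Q(a,b)=g(a)h(b)-\sum_{u,v}G_{\mathbb H}(a,u)g(u)G_{\mathbb H}(u,v)h(v)G_{\mathbb H}(v,b).$$
Apply (3) with endpoints $0,x$ to the sets $\{y_1>k\}\subset\{y_1\ge k\}$, and sum over $k\le-1$. The left side telescopes. Translating the term indexed by $z$ by $-z$ gives
$$G(x)\ge\sum_{z:\,z_1<0}Q(-z,x-z)_+.$$
Since $Q(a,b)\le0$ when $a_1\le0$, it follows that
$$G(\Lambda_{3n})\ge\sum_{a\in\Lambda_{2n}}\sum_{b\in\Lambda_n}Q(a,b).\tag{10}$$

We have $g(u)\ge\sum_{y_1\ge1}p_{0y}h(u-y)$ and $\sum_{y_1\ge1}p_{0y}\ge\frac13$. So the main term of (10) satisfies
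$$g(\Lambda_{2n})h(\Lambda_n)\ge\tfrac13h(\Lambda_n)^2\ge c(n/L)^2.$$

For the subtracted term, note that $g$ obeys the same two bounds as $h$, with no exception at the origin:
$$g(W_i)\le C,\qquad\sup_{W_i}g\le CL^{-d}(i+1)^{1-d}.$$
The first follows from Lemma 4(c). The second follows from Lemma 4(d) and (6) if $i\ge2$, and from $g\le\lambda J*G$ if $i\le1$.

Use the pointwise bound on $g$ if $i\ge j$, and that on $h$ if $i<j$. Sum the other two factors with Lemma 4(c) and the slab bounds. This gives
$$\sum_{u\in W_i,\,v\in W_j}g(u)G_{\mathbb H}(u,v)h(v)\le CL^{-d}(1+\max(i,j))^{1-d}(1+\min(i,j)).$$
Lemma 4(c) also gives $G_{\mathbb H}(u,\Lambda_{2n})\le C(i+1)n/L$ for $u\in W_i$. So the subtracted term of (10) is at most
$$CL^{-d}(n/L)^2\sum_{i\ge j\ge0}(i+1)^{2-d}(j+1)^2\le CL^{-d}(n/L)^2,$$
because $d>6$. For large $L$, this is less than half the main term. ∎

**Lemma 9 (weak Harnack inequality).** *There is $T=T(d)$ such that, for integers $m\ge L$ with $3m<L_\beta$, and for $\rho(x)\ge7Tm$,*
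$$f(x)\ge c\,m^{-d}f(x+\Lambda_{m/(10d)})-CL^{-d}\sigma_m.$$

*Proof.* We first show that
$$f(x)\ge(P_r*f)(x)-CL^{-d}\sigma_m\qquad\text{if }0\le r\le3m\text{ and }\rho(x)\ge6m.\tag{11}$$
Apply (3) with $a=x$, $b=0$ and $S=x+\Lambda_r$. All contributing $u,z$ satisfy $\rho\ge2m$, and in particular lie in $D$. The error is at most
$$\sum_{u,z,v}G_S(x,u)P_S(u,z)G(v-u)G(v-z)f(v).$$
The terms with $\rho(v)\ge m$ contribute at most $C\sigma_m\mathcal E(\Lambda_r)\le CL^{-d}\sigma_m$. In the remaining terms, $|v-u|$ and $|v-z|$ are at least $m$. By (6) and (9), these terms contribute at most
$$C\,G(\Lambda_{3m})\,(L^{-2}m^{2-d})^2\,(m/L)^s\le CL^{-d}(m/L)^{6-d}\sigma_m.$$
This proves (11).

Define $\kappa$ as in Lemma 5, now with the probability measures $\nu_r=P_r/\varphi(\Lambda_r)$. We have $P_0\ge J$, and $P_r\ge e^{-2}\nu_r$ because $r<L_\beta$. So (11) gives $f\ge e^{-2}\kappa*f-CL^{-d}\sigma_m$ on $\{\rho\ge7m\}$. By iteration,
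$$f(x)\ge e^{-2T}(\kappa^{*T}*f)(x)-CL^{-d}\sigma_m\qquad\text{if }\rho(x)\ge7Tm.$$

It remains to bound $\kappa^{*T}$ from below. By (4) and (6), the right side of (5) is at most $C\theta^Tm^{-d}$. Take $T$ even, so that $\hat\kappa^T\ge0$. Then $\kappa^{*T}$ is maximal at $0$. It is a probability measure on $\Lambda_{5Tm}$, so $\kappa^{*T}(0)\ge(11Tm)^{-d}$.

If $|y|\le m/(10d)$ and $|k|<10/m$, then $\cos(k\cdot y)\ge\frac12$. Hence, for such $y$,
$$\kappa^{*T}(y)=\tfrac12\kappa^{*T}(0)+\int\hat\kappa(k)^T\big(\cos(k\cdot y)-\tfrac12\big)\frac{dk}{(2\pi)^d}\ge\Big(\tfrac12(11T)^{-d}-C\theta^T\Big)m^{-d},$$
with $C$ independent of $T$. Choose $T=T(d)$ so that the last bracket is positive. ∎

*Proof of Theorem 2.* By symmetry, assume $x_1=|x|=n<L_\beta$. Let $A=A(d)$ be a large constant, chosen below.

*Case $n\ge AL$.* By Lemma 8 and (9), there is $\delta=\delta(d)\in(0,1)$ such that, provided $A\ge1/\delta$,
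$$f(U)\ge c(n/L)^s,\qquad\text{where }U=\{y\in\Lambda_{3n}:\rho(y)\ge\delta n\}.$$
Put $m=\lfloor\delta n/(8T)\rfloor$ and $q=\lfloor m/(30d)\rfloor$. Choose $A$ so that $m\ge30dL$. Then $q\ge cn$.

Let $\bar f(y)$ be the average of $f$ over $y+\Lambda_q$. At most $C$ such cubes with centres in $U$ cover $U$, so $\bar f(y_0)\ge c\sigma_n$ for some $y_0\in U$.

Let $y,y'\in U$ with $|y-y'|\le q$. Every $w\in y'+\Lambda_q$ satisfies $\rho(w)\ge7Tm$ and $y+\Lambda_q\subset w+\Lambda_{m/(10d)}$. So Lemma 9 gives
$$\bar f(y')\ge\min_{y'+\Lambda_q}f\ge c\bar f(y)-CL^{-d}\sigma_n.$$
The set $U$ is a box or a cubic shell, and it contains $x$. We can therefore join $y_0$ to $x$ within $U$ by at most $C$ steps of length at most $q$. Applying the last inequality along this chain gives $f(x)\ge(c-CL^{-d})\sigma_n$. Since $\sigma_n=L^{-d}\langle x\rangle^{s-d}$, this is the required bound for large $L$.

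*Case $n<AL$.* For $y\in\mathbb H\setminus\{0\}$, apply (3) with $S=\{y\}$, $D=\mathbb H$ and $b=0$. Separating the term $v=0$ gives
$$h(y)\ge(J*h)(y)-M(0)\mathcal E(\{0\})-\lambda G(y)(J*G)(y)\ge(J*h)(y)-CL^{-2d}.$$
Let $\mu(R)$ be the minimum of $h$ on $\mathbb H\cap\Lambda_R$. Then $\mu(L)\ge p\ge1/N$. For $R\ge L$, every $y\in\mathbb H\cap\Lambda_{R+L/2}$ has at least $cN$ neighbours in $\mathbb H\cap\Lambda_R$. Therefore
$$\mu(R+L/2)\ge c\mu(R)-CL^{-2d}.$$
After $\lceil2A\rceil$ steps we obtain $G(x)\ge h(x)\ge cL^{-d}$ for large $L$. This completes the proof. ∎
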